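# A finiteness theorem for normal roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** An element $r$ of a free group $F$ is a normal root of $u$ if $u$ lies in the normal closure of $r$. A question attributed to Magnus asks whether some $u\notin F'$ has infinitely many pairwise non-conjugate normal roots. We prove that every such $u$ has only finitely many of each area: given $N$, there are finitely many conjugacy classes of elements $r$ such that $u$ is a product of $N$ conjugates of powers of $r$. They can be listed algorithmically. We also show that $\mathbb Z^2$ has infinitely many presentations with two generators and two relators which are simple homotopy equivalent and pairwise $Q^*$-inequivalent.

## 1. Introduction

Let $F$ be a non-abelian free group of finite rank, and let $N(r)$ denote the normal closure of an element $r$. If $u\in N(r)$, then $r$ is a *normal root* of $u$. Magnus raised the problem of finding the normal roots of a word in 1930, in the article where he proved the Freiheitssatz [Ma]. It has been solved for particular families, such as $x^ky^l$ and $[x^k,y]$ (see [Ma, St, Mc]). The commutator $[x,y]$ has infinitely many normal roots, since every primitive element of $F(x,y)$ is one. The following question is recorded in [BMS, Problem F27], in [Ba1, Section 10.2] and in the survey [LN].

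**Question 1** (Magnus). Can an element $u\notin F'$ have infinitely many pairwise non-conjugate normal roots?

To say that $r$ is a normal root of $u$ is to say that there is an identity

$$u=\prod_{i=1}^N z_i\,r^{m_i}z_i^{-1},\qquad z_i\in F,\ m_i\in\mathbb Z. \tag{1}$$

We regard (1) as an equation whose unknowns are $r$, the $z_i$ and the $m_i$. Our main result applies to every nontrivial word.

**Theorem 2.** *Let $1\ne u\in F$ and $N\ge1$. Up to conjugation there are only finitely many $r\in F$ for which* (1) *has a solution with $m_1+\dots+m_N\neq0$. If $u\notin F'$, the condition on the exponents holds automatically.*

This falls short of a complete answer to Question 1. It leaves open the possibility of a sequence of roots for which the least possible $N$ tends to infinity. It does exclude infinite families produced by a single identity, by automorphisms which fix $u$, or by presentations with a common isoperimetric function.

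The proof rests on two results from the literature. One is Feldkamp's Freiheitssatz for cyclic amalgams of free groups [Fe], which continues work of Howie and Saeed [HS]. In Section 3 we deduce from it a Freiheitssatz for the groups $\langle F,t\mid [t,c]\rangle$. The other is the description of the solutions of equations in free groups due to Makanin, Razborov, Kharlampovich–Myasnikov [KM] and Sela [Se]. In Section 4 we recast it as follows: the solutions of any system fall into finitely many classes, and one moves inside a class by changing the value of $t$ in such a group. In Section 5 we show that these moves preserve the conjugacy class of $r^{m_1+\dots+m_N}$, which proves Theorem 2.

Section 6 concerns two relators. Barmak obtained infinitely many simple homotopy equivalent and $Q$-inequivalent presentations of $\mathbb Z^2$ under an unproved relation lifting hypothesis [Ba1, Section 9.2]. We remove the hypothesis, using the winding invariant and a variation of his example in [Ba2].

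## 2. Area and signed area

We write $[a,b]=aba^{-1}b^{-1}$, and $\gamma_k$ for the $k$-th term of the lower central series of $F$. The next observation is known (see [Ba1, Section 8.3]).

**Lemma 3.** *Suppose* (1) *holds with $r\in\gamma_k\smallsetminus\gamma_{k+1}$, and let $d=\sum m_i$. Then $u\equiv r^d$ modulo $\gamma_{k+1}$. In particular $d$ depends only on $u$ and $r$, and $d\ne0$ if and only if $u\notin\gamma_{k+1}$.*

*Proof.* The element $r$ is central modulo $\gamma_{k+1}$, and $\gamma_k/\gamma_{k+1}$ is torsion-free. $\square$

**Definition 4.** Let $r$ be a normal root of $u\neq1$. Its *area* is the least $N$ for which (1) holds. Its *signed area* is the number $d=\sum m_i$.

A power of $r$ counts only once here, so the area is at most the number of faces in any van Kampen diagram for $u$. For $r=[x,y]$ in rank two, the signed area is the value $P_u(1,1)$ of the winding invariant. By Lemma 3, all the normal roots of an element $u\notin F'$ have nonzero signed area.

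**Example 5.** Since $[x,y]=[x,yx^k]$, every $yx^k$ is a normal root of $[x,y]$ of area $2$. The signed area is $0$. Thus the condition on the exponents in Theorem 2 is necessary.

**Example 6.** A normal root of $u\notin F'$ can be much longer than $u$. Let $p\ge1$, $a=[y^p,x]$ and $r=a^px^{-1}$. Modulo $N(r)$ we have $x=a^p$ and $y^pxy^{-p}=ax=a^{p+1}$. Therefore $r$ is a normal root of $u=y^px^py^{-p}x^{-p-1}$. The cyclically reduced lengths of $u$ and $r$ are $4p+1$ and $2p^2+2p+1$.

## 3. A Freiheitssatz for extensions of centralizers

Let $C=\langle c\rangle$ be a maximal cyclic subgroup of $F$. Recall that $C$ is malnormal in $F$. Define

$$F_c=\langle F,t\mid [t,c]\rangle=F*_C(C\times\langle t\rangle).$$

Let $\tau:F_c\to\mathbb Z$ be the total exponent of $t$. For $k\in\mathbb Z$, let $\pi_k:F_c\to F$ be the retraction which maps $t$ to $c^k$. These are all the retractions of $F_c$ onto $F$. By a lemma of Baumslag [Bau], if $1\ne g\in F_c$, then $\pi_k(g)\ne1$ for all sufficiently large $k$.

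The group $F$ need not embed in $F_c/N(r)$ when $r$ involves $t$. For instance, if $c=x$, then $[x,y]\in N(yt)$. We will see that this can only happen when $\tau(r)\neq0$.

**Theorem 7** (Feldkamp [Fe, Main Theorem 1.1]). *Let $A$ and $B$ be free groups and let $G=A*_UB$, where $U$ is maximal cyclic in both factors. If $r\in G$ is conjugate neither into $A$ nor into $B$, then $A$ and $B$ embed in $G/N(r)$.*

The kernel $H$ of $\tau$ is the free product of the groups $F_i=t^iFt^{-i}$, $i\in\mathbb Z$, amalgamated along their common subgroup $C$. For $I\subseteq\mathbb Z$, let $H_I$ be the subgroup generated by the $F_i$ with $i\in I$.

No element $g\in H\smallsetminus C$ commutes with $c$. Indeed, if $g=h_1\cdots h_l$ is a reduced expression in the amalgam, then $h_lch_l^{-1}\notin C$ by malnormality. Hence $h_1\cdots h_{l-1}(h_lch_l^{-1})h_{l-1}^{-1}\cdots h_1^{-1}$ is reduced, and it does not lie in $C$.

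**Lemma 8.** *Let $I=J\sqcup\{j\}\subseteq\mathbb Z$ with $J\neq\emptyset$. If $r\in H_I$ is conjugate in $H_I$ neither into $H_J$ nor into $F_j$, then $H_J$ embeds in $H_I/N(r)$.*

*Proof.* We have $H_I=H_J*_CF_j$. After conjugating, we can assume that $r=g_1f_1\cdots g_lf_l$ with $l\ge1$, $g_i\in H_J\smallsetminus C$ and $f_i\in F_j\smallsetminus C$.

Let $1\ne w\in H_J$. Choose $k$ such that $\pi_k$ kills none of the nontrivial elements $w,[g_1,c],\dots,[g_l,c]$. In particular $\pi_k(g_i)\notin C$. Since $\pi_k$ is the identity on $C$, there is a homomorphism

$$\psi:H_J*_CF_j\longrightarrow F*_CF_j$$

which is $\pi_k$ on the first factor and the identity on the second. The target is the double of $F$ along $C$. The element $\psi(r)$ is cyclically reduced of length $2l\geq2$, so it is not conjugate into a factor. By Theorem 7, $\psi(w)\notin N(\psi(r))$. Hence $w\notin N(r)$. $\square$

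**Theorem 9.** *Let $r\in F_c$ with $\tau(r)=0$. If $N(r)$ contains a nontrivial element of $F$, then $r$ is conjugate to an element of $F$.*

*Proof.* We follow the classical method of Magnus and Moldavanskii. Suppose $r$ is not conjugate into $F$. Replace it by a conjugate in $F_c$ which lies in $H_{[0,s]}$, with $s$ as small as possible. Then $s\ge1$. By minimality, $r$ is conjugate neither into $H_{[0,s-1]}\supseteq F_0$ nor into $H_{[1,s]}\supseteq F_s$. By Lemma 8, applied with $j=s$ and with $j=0$, both subgroups embed in $K=H_{[0,s]}/N(r)$.

We can therefore form the HNN extension of $K$ whose stable letter $t$ maps $H_{[0,s-1]}$ onto $H_{[1,s]}$ by shifting the indices. Eliminating $F_1,\dots,F_s$ from its presentation leaves $\langle F,t\mid [t,c],\,r\rangle$. Thus $K$ embeds in $F_c/N(r)$, and so does $F=F_0\le H_{[0,s-1]}$. This contradicts the hypothesis. $\square$

We will say that a group $E\ge F$ is a *basic extension* of $F$ if $E=F_c$ for some $c$, or $E=F*\widetilde F$ where $\widetilde F$ is a copy of $F$.

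**Proposition 10.** *Let $E$ be a basic extension of $F$ and let $1\ne u\in F$. Suppose $u=\prod_{i=1}^N z_is_iz_i^{-1}$, where $z_i,s_i\in E$ and the $s_i$ commute pairwise. Then $s=s_1s_2\cdots s_N$ is conjugate in $E$ to an element of $F$.*

*Proof.* Let $S=\langle s_1,\dots,s_N\rangle$. If $E=F*\widetilde F$, then $E$ is free and $S$ is cyclic. A generator of $S$ is a normal root of $u$, so it is conjugate into $F$ by Magnus' Freiheitssatz.

Assume now that $E=F_c$. Note that $\tau(s)=\tau(u)=0$. The finitely generated abelian group $S$ acts on the Bass–Serre tree of $F*_C(C\times\langle t\rangle)$. Either it fixes a vertex, or it acts by translations on a line. Every line contains a vertex stabilized by a conjugate of $F$, and by malnormality two different edges at that vertex have trivial common stabilizer. We conclude that $S$ is either cyclic or conjugate into $C\times\langle t\rangle$.

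In the second case $s$ is conjugate into $C$, because $\tau(s)=0$. In the first case write $S=\langle r\rangle$ and $s=r^d$. If $d=0$, there is nothing to prove. Otherwise $\tau(r)=0$ and $u\in N(r)$, so Theorem 9 applies. $\square$

## 4. Moving between the solutions of an equation

Let $\Gamma$ be a finitely generated group containing $F$, and let $R(\Gamma)$ be the set of retractions $\Gamma\to F$. If $\Gamma$ is presented over $F$ by a system of equations, then $R(\Gamma)$ is its set of solutions in $F$.

**Definition 11.** Two retractions $\theta,\theta'\in R(\Gamma)$ are *adjacent* if there exist a basic extension $E$, a homomorphism $\Theta:\Gamma\to E$ which is the identity on $F$, and retractions $p,p':E\to F$ such that $\theta=p\Theta$ and $\theta'=p'\Theta$. The classes of the equivalence relation generated by adjacency are the *components* of $R(\Gamma)$.

We recall some facts from [BMR]. A subset of $R(\Gamma)$ is *closed* if it consists of all the retractions which factor through some fixed quotient of $\Gamma$. Closed sets satisfy the descending chain condition, and each of them is a finite union of irreducible ones. If $V$ is closed and irreducible, then $L=\Gamma/\bigcap_{\theta\in V}\ker\theta$ satisfies $R(L)=V$ and is a *restricted limit group*. This means that each finite subset of $L$ is mapped injectively by some retraction.

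Let $L\geq F$. We call $\sigma\in\operatorname{Aut}(L)$ a *twist* if it is of one of the following types. In all three cases $F\le A$, the subgroup $D$ is abelian, and $\sigma$ is the identity on $A$.

(a) $L=A*_DB$, and $\sigma$ restricts on $B$ to conjugation by an element $z$ which centralizes $D$.

(b) $L=\langle A,q\mid qdq^{-1}=\alpha(d),\ d\in D\rangle$ is an HNN extension, and $\sigma(q)=qz$ for an element $z$ which centralizes $D$.

(c) $L=A*_DB$ with $B$ abelian, and $\sigma(B)=B$.

These are the Dehn twists and generalized Dehn twists which generate the restricted modular group.

**Theorem 12** (Sela [Se, Sections 5 and 8]; see also [KM, BF]). *Let $L\neq F$ be a restricted limit group which has no decomposition $A*B$ with $F\le A$ and $B\ne1$. Then there are finitely many proper quotients of $L$ with the following property. For each $\theta\in R(L)$ there exists $\sigma$ in the group generated by the twists such that $\theta\sigma$ factors through one of these quotients.*

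**Lemma 13.** *If $\sigma$ is a twist of $L$ and $\theta\in R(L)$, then $\theta$ and $\theta\sigma$ are equal or adjacent.*

*Proof.* Suppose $\sigma$ is of type (a) or (b). If $\theta(z)=1$, then $\theta\sigma=\theta$. Otherwise let $C=\langle c\rangle$ be the maximal cyclic subgroup containing $\theta(z)$, and write $\theta(z)=c^k$. Since $z$ centralizes $D$, we have $\theta(D)\le C$. Thus $t\in F_c$ centralizes $\theta(D)$.

Define $\Theta:L\to F_c$ to be $\theta$ on $A$. In case (a) put $\Theta(b)=t\theta(b)t^{-1}$ for $b\in B$, and in case (b) put $\Theta(q)=\theta(q)t$. Then $\Theta$ is well defined, $\pi_0\Theta=\theta$ and $\pi_k\Theta=\theta\sigma$.

In case (c), choose a maximal cyclic subgroup $\langle c\rangle$ containing $\theta(B)$. There is a homomorphism $\lambda:B\to\mathbb Z$, trivial on $D$, such that $\theta\sigma(b)=\theta(b)c^{\lambda(b)}$. Define $\Theta$ to be $\theta$ on $A$, and $\Theta(b)=\theta(b)t^{\lambda(b)}$ for $b\in B$. Then $\pi_0\Theta=\theta$ and $\pi_1\Theta=\theta\sigma$. $\square$

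**Proposition 14.** *$R(\Gamma)$ has finitely many components.*

*Proof.* Otherwise there is a minimal closed set $V$ which meets infinitely many components. By minimality $V$ is irreducible. Let $L$ be the corresponding restricted limit group. Since $V=R(L)$ is infinite, $L\ne F$. Note that adjacent retractions of $L$ are also adjacent as retractions of $\Gamma$.

Suppose that $L=A*B$ with $F\le A$ and $B\neq1$, and let $\theta\in V$. Define $\Theta:L\to F*\widetilde F$ to be $\theta$ on $A$, and the copy of $\theta$ with values in $\widetilde F$ on $B$. Identifying $\widetilde F$ with $F$ recovers $\theta$. Killing $\widetilde F$ gives an adjacent retraction which factors through the proper quotient $A$ of $L$. If $L$ has no such decomposition, we apply Theorem 12 and Lemma 13 instead.

In both cases there are finitely many proper quotients of $L$ such that each $\theta\in V$ lies in the same component as a retraction which factors through one of them. The retractions of $L$ separate its elements, so each of these quotients determines a proper closed subset of $V$. By minimality these subsets meet only finitely many components. Then the same holds for $V$, a contradiction. $\square$

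## 5. Finiteness of normal roots

### 5.1. Proof of the main result

*Proof of Theorem 2.* Consider the group

$$\Gamma=\Big\langle F,\,s_1,\dots,s_N,\,z_1,\dots,z_N\ \Big|\ [s_i,s_j]=1\ \ (1\le i,j\le N),\quad u=\prod_{i=1}^N z_is_iz_i^{-1}\Big\rangle. \tag{2}$$

It contains $F$, since we get a retraction by mapping $s_1$ to $u$ and the other new generators to $1$. Let $s=s_1s_2\cdots s_N\in\Gamma$.

Suppose $\theta=p\Theta$ and $\theta'=p'\Theta$ are adjacent. By Proposition 10, $\Theta(s)$ is conjugate in $E$ to some $f\in F$. Both $p$ and $p'$ fix $f$, so $\theta(s)$ and $\theta'(s)$ are conjugate to $f$ in $F$. Hence the conjugacy class of $\theta(s)$ is constant on each component of $R(\Gamma)$. By Proposition 14 it takes finitely many values.

A solution of (1) defines a retraction $\theta$ with $\theta(s_i)=r^{m_i}$. Then $\theta(s)=r^d$, where $d=\sum m_i$. Since $u\ne1$, we have $r\neq1$. If $d\neq0$, then $r^d$ lies in one of finitely many nontrivial conjugacy classes. A nontrivial element of $F$ is a power of only finitely many elements, so there are finitely many possibilities for the conjugacy class of $r$. The last assertion follows from Lemma 3. $\square$

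### 5.2. Some consequences

If a region of the square grid is tiled by translates of one tile, its boundary word is a product of conjugates of the boundary word of the tile, with no inverses (see [Ba1, Section 10]). Of course, a region admits only finitely many such tiles. The algebraic analogue holds for every word.

**Corollary 15.** *Let $1\ne u\in F$. Up to conjugation there are finitely many $r$ such that $u$ is a product of conjugates of $r$.*

*Proof.* Let $u\in\gamma_k\smallsetminus\gamma_{k+1}$. The number of factors is the signed area. By Lemma 3 it divides the nonzero class of $u$ in the free abelian group $\gamma_k/\gamma_{k+1}$, so it is bounded. $\square$

**Corollary 16.** *Let $r$ be a normal root of $u\notin F'$. The elements $\phi(r)$, where $\phi$ is an endomorphism of $F$ fixing $u$, lie in finitely many conjugacy classes.*

*Proof.* Apply $\phi$ to (1). $\square$

**Corollary 17.** *Let $\mathcal C\subseteq F$ be a set of relators whose one-relator presentations have a common isoperimetric function. Then each $u\notin F'$ has finitely many normal roots in $\mathcal C$, up to conjugation.*

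*Proof.* The areas of these roots are bounded in terms of the length of $u$. $\square$

**Corollary 18.** *There is an algorithm which, given $u\neq1$ and $N$, lists the conjugacy classes in Theorem 2.*

*Proof.* Solvability of equations with rational constraints in $F$ is decidable [DGH]. For $\ell=1,2,\dots$, decide whether the system in (2) has a solution in which $s$ is cyclically reduced of length greater than $\ell$. By the proof of Theorem 2 the answer is negative for some $\ell$.

In any solution we may conjugate all the $s_i$ simultaneously and adjust the $z_i$. Therefore every $r$ in Theorem 2 has a conjugate of length at most $\ell$. For each of these finitely many candidates $r$, decide whether the system has a solution with $s_i\in\langle r\rangle$ for all $i$ and $s\ne1$. $\square$

### 5.3. Roots of signed area zero

The same argument describes the infinite families which do exist. Suppose $\rho\in F_c$ is a normal root of $u$ in $F_c$ and $\tau(\rho)\ne0$. Then all the elements $\pi_k(\rho)$ are normal roots of $u$ in $F$. We call the passage from one of them to another a *slide*. Example 5 corresponds to $c=x$ and $\rho=yt$.

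**Theorem 19.** *Let $1\neq u\in F$ and $N\ge1$. There is a finite set of normal roots of $u$ with the following property. If $u$ is a product of at most $N$ conjugates of $r^{\pm1}$, then $r$ is obtained from a member of this set by conjugations and slides.*

*Proof.* We may fix the number of factors and their signs $\epsilon_i$, and assume that there is at least one solution. Apply Proposition 14 to

$$\Gamma=\big\langle F,r,z_1,z_2,\dots\ \big|\ u=\textstyle\prod z_ir^{\epsilon_i}z_i^{-1}\big\rangle.$$

Let $\theta=p\Theta$ and $\theta'=p'\Theta$ be adjacent. Then $\rho=\Theta(r)$ is a normal root of $u$ in $E$. If $E$ is free, or if $E=F_c$ and $\tau(\rho)=0$, then $\rho$ is conjugate into $F$, by the Freiheitssatz or by Theorem 9. In that case $\theta(r)$ and $\theta'(r)$ are conjugate. Otherwise they differ by a slide. $\square$

## 6. Two relators and the winding invariant

Magnus proved that a normal closure $N(r)$ determines $r$ up to conjugation and inversion [Ma]. For two relators in $F(x,y)$ the natural equivalence relation is *$Q^*$-equivalence*. It is generated by inverting or conjugating a relator, multiplying one relator by the other, and applying an automorphism of $F(x,y)$ to both.

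Put $w=[x,y]$, $v=[x,w]$ and

$$\mathcal P_k=\langle x,y\mid y^{-1}wy\,v^{-k},\ [x,v]\rangle.$$

For $k=2$ this is essentially the presentation in [Ba2], which comes from a matrix of Evans [Ev].

For a commutative ring $R$, let $GE_2(R)$ be the group generated by the elementary and the invertible diagonal $2\times2$ matrices. We call a column *elementary* if it lies in the $GE_2(R)$-orbit of $e_1=(1,0)^t$. The next lemma is in the spirit of Bachmuth and Mochizuki [BM] and Evans [Ev].

**Lemma 20.** *Let $D$ be a domain with field of fractions $K$, and let $\Lambda$ be an elementary column over $D[Y^{\pm1}]$. Let $\Lambda_0\in D^2$ be the coefficient of the highest power of $Y$ in $\Lambda$. Then the line $K\Lambda_0$ contains a unimodular vector of $D^2$.*

*Proof.* Let $O=K[[Y^{-1}]]$. The group $G=GE_2(D[Y^{\pm1}])$ acts on the tree of homothety classes of $O$-lattices in $K((Y^{-1}))^2$. The edges at the vertex $o=[O^2]$ correspond to the lines of $K^2$. Let $e$ be the edge corresponding to $Ke_1$.

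The group $G$ is generated by $GE_2(D)$, which fixes $o$, and by $\left(\begin{smallmatrix}0&Y\\1&0\end{smallmatrix}\right)$, which reverses $e$. Thus $T=G\cdot e$ is a subtree, and $G$ is transitive on its oriented edges. An element of $G$ which fixes $o$ is a power of $Y$ times a matrix in $GL_2(D[Y^{-1}])$. It acts on the lines of $K^2$ through the constant term of that matrix, which lies in $GL_2(D)$. Hence every edge of $T$ at $o$ corresponds to a line containing a unimodular vector.

The vertices $\operatorname{diag}(Y^n,1)\,o$ lie in $T$ and converge to the end determined by $e_1$. Therefore the end determined by $\Lambda\in Ge_1$ is also an end of $T$. The ray from $o$ to this end lies in $T$, and its first edge corresponds to $K\Lambda_0$. $\square$

**Theorem 21.** *The presentations $\mathcal P_k$, with $k$ prime, present $\mathbb Z^2$, have simple homotopy equivalent standard complexes, and are pairwise $Q^*$-inequivalent.*

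*Proof.* In the presented group, $y^{-1}wy=v^k$ commutes with $x$. Then $w$ commutes with $yxy^{-1}=w^{-1}x$, and hence with $x$. It follows that $v=1$, and so $w=1$. Thus the normal closure of the relators is $F(x,y)'$. Any two presentations with two relators and this normal closure have simple homotopy equivalent standard complexes (see [Ba2] and [Ba1, Section 9.2]).

The winding invariant is the homomorphism $F(x,y)'\to\mathbb Z[X^{\pm1},Y^{\pm1}]$ which maps $gwg^{-1}$ to $X^aY^b$, where $a,b$ are the total exponents of $x,y$ in $g$. Its values on the relators of $\mathcal P_k$ form the column

$$\Lambda_k=\big(Y^{-1}-k(X-1),\ (X-1)^2\big)^t.$$

A $Q^*$-transformation changes this column by a matrix in $GE_2$ and a ring automorphism [Ba1, Sections 5.3 and 7.2]. So being elementary over $\mathbb Z[1/k][X^{\pm1},Y^{\pm1}]$ is invariant under $Q^*$-equivalence.

The column $\Lambda_k$ has this property. Adding $(X-1)/k$ times the first entry to the second turns the latter into $(X-1)Y^{-1}/k$. Adding $k^2Y$ times this new entry to the first gives the unit $Y^{-1}$.

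Now let $l\ne k$ be a prime and $D=\mathbb Z[1/k][X^{\pm1}]$. The leading coefficient of $\Lambda_l$ is proportional to $(-l,X-1)^t$. If $\Lambda_l$ were elementary over $D[Y^{\pm1}]$, Lemma 20 would make the ideal $\langle l,X-1\rangle$ of $D$ principal. This is impossible, since the ideal is proper and $l$ and $X-1$ are non-associate primes of $D$. Hence $\mathcal P_l$ is not $Q^*$-equivalent to $\mathcal P_k$. $\square$
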